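\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\B}{\mathcal{B}^k_\Psi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{NN}^{\mathcal{A},\rho}}

\title[Weighted universal approximation via trigonometric polynomials]{Weighted universal approximation of differentiable maps via trigonometric polynomials}
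\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words:} Functional input neural networks, weighted approximation, Nachbin theorem, Fej\'er means, Bernstein inequality}
\thanks{\textit{MSC2020 Subject Classification:} 41A65, 41A81, 42A10, 68T07}

\begin{document}

\begin{abstract}
We give a short common proof of two results of Schmocker and Teichmann: the weighted Nachbin theorem, and the universal approximation theorem with derivatives for functional input neural networks on infinite-dimensional manifolds. Both are reduced to the approximation of one exponential on the real line. The proof needs neither the classical Nachbin theorem nor a Tauberian theorem, and the output space can be any Banach space. Since the original axioms for the weights hold only in dimension zero, we work under weaker axioms, and we show by two examples how the statements then have to be corrected.
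\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many tasks in machine learning require a model to reproduce the sensitivities of a map as well as its values. On compact subsets of a Euclidean space, neural networks can do so by the universal approximation theorems (UATs) in \cite{cybenko89,hsw90,hornik91}. When the inputs are paths or measures, it is natural to replace compact sets by weights. This is the setting of the \emph{functional input neural networks (FNNs)} of C.~Cuchiero, P.~Schmocker, and J.~Teichmann~\cite{CST}. Recently, Schmocker and Teichmann added derivatives to this theory. Their main results are a weighted Nachbin theorem \cite[Theorem~3.12]{ST} and a weighted UAT \cite[Theorem~4.13]{ST}.

Their argument starts from L.~Nachbin's theorem~\cite{nachbin49} on compacta. It extends this theorem successively to weighted algebras of bounded functions, to unbounded functions, and, by the bounded approximation property (BAP), to infinite-dimensional outputs and inputs. The UAT needs in addition the one-dimensional density theorems of \cite{CST,NS}. These rest on a weighted Riesz representation, mollification of functionals, and J.~Korevaar's proof~\cite{korevaar65} of Wiener's Tauberian theorem.

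The purpose of this article is to replace that chain by one direct argument. After a finite rank reduction and a cutoff, the target map is \emph{exactly} a $C^k$-function of finitely many hidden layer maps. By Fej\'er's theorem, this function can be replaced by a trigonometric polynomial with coefficients in the output space. It only remains to approximate $s \mapsto e^{\ii\xi s}$. For subalgebras this follows from the exponential series, and for networks from Bernstein's inequality. The output space no longer needs BAP.

Some care is required with the statements. Taken literally, the monotonicity axiom of \cite{ST} forces the manifold to be discrete (Remark~\ref{rem:axiom}). We cover this literal case (Remark~\ref{rem:literal}), but we prove the theorems under a weaker axiom that allows any dimension. Three points then arise.
\begin{enumerate}
\item Density holds in each chart, as announced in the introduction of \cite{ST}. For a global chart, as in the applications in \cite[Sections~5--6]{ST}, this is ordinary density. Simultaneous approximation in two charts can fail (Example~\ref{ex:charts}).
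\item The proof of the UAT in \cite{ST} uses differences of hidden layer maps, although only sums are assumed to be available. We make this a hypothesis, since the UAT is false without it (Example~\ref{ex:cone}).
\item That proof also uses the growth bound for hidden layer maps composed with the finite rank operators. We state this as a hypothesis too. It can be omitted if the hidden layer maps form a vector space or if the activation function is monotone (Appendix~\ref{app}). We do not know whether it can always be omitted.
\end{enumerate}
The last two points do not concern the Nachbin theorem.

Let us credit the ideas that we combine. Transporting weighted approximation results on $\R^m$ along a continuous linear map is the method of M.~de~Jeu~\cite{dejeu04}, who builds on \cite{zapata73,nachbin91}; Lemmas~\ref{lem:fejer} and~\ref{lem:pol} are variants of results found there. Sines and cosines serve as an intermediate class already in \cite{CST,ST}, and factorization through an embedding is the standard device behind Nachbin's theorem. The finite rank reduction is that of \cite{prolla76} and \cite[Lemma~3.11]{ST}, while Lemma~\ref{lem:comp}~\ref{comp3} follows \cite[Lemma~E.1]{ST}. Lemma~\ref{lem:beurling} is a weighted $C^k$-version of A.~Beurling's theorem~\cite{beurling45} and uses the classical technique of normalizing a band-limited function at a maximum; see \cite{koosis66,domar67} for this subject. We prove all of these steps below. For the approximation of derivatives on Banach spaces in compact-open and Sobolev topologies, see \cite{defeo26}.

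Section~\ref{sec:w} sets up the weighted spaces. Section~\ref{sec:nachbin} contains the density criterion and the Nachbin theorem, and Section~\ref{sec:uat} the UAT and the two examples. Nothing in these sections depends on Appendix~\ref{app}.

\subsection{Notation}

We fix $k \in \N$, a real Banach space $Y$, and a dense vector subspace $\mathcal{L} \subseteq Y$. For a vector space $\mathcal{H}$ of real functions, $\mathcal{H} \otimes \mathcal{L}$ is the span of the maps $h(\cdot)y$ with $h \in \mathcal{H}$ and $y \in \mathcal{L}$. Constants $C$ may change from line to line, and $\widehat{g}(\xi) := \int e^{-\ii\xi^\top s} g(s) ds$.

Let $U$ be a non-empty open subset of a Hausdorff locally convex space $X$. We write $f \in C^k_{loc}(U;Y)$ if the iterated directional derivatives $d^j f(u;v)$, where $v = (v_1,\ldots,v_j)$ and $0 \leq j \leq k$, exist and are continuous on compact subsets of $U \times X^j$. We write $f \in C^k_b(U;Y)$ if they are continuous on $U \times X^j$ and $\Vert d^j f(u;v) \Vert \leq C p(v_1) \cdots p(v_j)$ for some continuous seminorm $p$. We omit $Y$ if $Y = \R$. On finite-dimensional affine subspaces these maps are $C^k$ in the usual sense, so the usual rules of calculus apply.

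Let $\mathscr{P}_j$ be the set of partitions of $\{1,\ldots,j\}$, where $\mathscr{P}_0 = \{\emptyset\}$. For $g \in C^k_{loc}(U;\R^m)$ and $\pi \in \mathscr{P}_j$, put $d^\pi g(u;v) := \bigotimes_{B \in \pi} d^{|B|} g(u;v_B)$ with $v_B := (v_l)_{l \in B}$. The Euclidean norm of this tensor is the product of the norms of its factors, and empty products equal $1$. For $F \in C^k(\R^m;Y)$, the Fa\`a di Bruno formula reads
\begin{equation}\label{eq:faa}
d^j (F \circ g) = \sum_{\pi \in \mathscr{P}_j} F^{(|\pi|)}(g)[d^\pi g].
\end{equation}
For non-decreasing $w: [0,\infty) \to [1,\infty)$ and $c > 0$, we set
\[
\Vert F \Vert_w := \max_{j \leq k} \sup_{z \in \R^m} \frac{\Vert F^{(j)}(z) \Vert}{w(|z|)}, \qquad w_c(r) := (1+r)^c.
\]

\section{Weighted spaces and compositions}
\label{sec:w}

\subsection{Weighted domains and manifolds}

Consider a collection $\Psi = (\psi_j)_{j=0,\ldots,k}$ of functions $\psi_j: U \times X^j \to (0,\infty)$, and put $K_{j,R} := \{\psi_j \leq R\}$. We write $h = o(\psi_j)$ if the supremum of $\Vert h \Vert/\psi_j$ outside $K_{j,R}$ tends to zero as $R \to \infty$. A seminorm $q$ on $X$ is \emph{negligible} if $q(v_1) \cdots q(v_j) = o(\psi_j)$ for all $j \leq k$.

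\begin{definition}
We call $(U,\Psi)$ a \emph{weighted domain} if
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} all sets $K_{j,R}$ are compact,
\item\label{W2} $\psi_0(u) \leq C \psi_j(u,v)$ and $\prod_{B \in \pi} \psi_{|B|}(u,v_B) \leq C \psi_j(u,v)$ for $1 \leq j \leq k$ and $\pi \in \mathscr{P}_j$,
\item\label{W3} every continuous seminorm is negligible.
\end{enumerate}
It has \emph{BAP} if there is a net $(T_\gamma)_\gamma$ of continuous finite rank operators on $X$ with $T_\gamma(U) \subseteq U$ such that $T_\gamma \to \id$ uniformly on compact sets and, for each continuous seminorm $p$, a negligible seminorm dominates $\sup_\gamma p \circ T_\gamma$. If $\dim X < \infty$, one can take $T_\gamma = \id$.
\end{definition}

By \ref{W1} we have $\inf \psi_j > 0$. Hence a function that is $o(\psi_j)$ and continuous on compact sets is bounded by a multiple of $\psi_j$. The space $\B(U;Y)$ is the closure of $C^k_b(U;Y)$ among the $C^k_{loc}$-maps with finite norm
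\[
\Vert f \Vert_\Psi := \max_{j \leq k} \sup_{U \times X^j} \frac{\Vert d^j f \Vert}{\psi_j}.
\]

A \emph{weighted manifold} $(M,\Psi)$ is a $C^k_{loc}$-manifold with an atlas $(U_i,\phi_i)_{i \in I}$ and weights $\psi_j$ on the bundles of $j$-jets of curves, whose coordinate expressions $\Psi_i$ make each $\phi_i(U_i)$ a weighted domain. It has BAP if all these domains do. The space $\B(M;Y)$ consists of the maps $f$ with $f \circ \phi_i^{-1} \in \mathcal{B}^k_{\Psi_i}(\phi_i(U_i);Y)$ for all $i$, and it carries the seminorms $\Vert f \circ \phi_i^{-1} \Vert_{\Psi_i}$. A subset is \emph{dense in every chart} if it is dense for each of these seminorms. When working in one chart, we drop $i$ and $\phi_i$ from the notation.

\begin{remark}\label{rem:axiom}
This is the setting of \cite[Section~2]{ST}, including its standing growth assumption on seminorms, except for \ref{W2}. In \cite[Definition~2.1~(ii)]{ST} it is required that
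\[
\psi_\ell(u,v_{\sigma(1)},\ldots,v_{\sigma(\ell)}) \, \psi_{j-\ell}(u,v_{\sigma(\ell+1)},\ldots,v_{\sigma(j)}) \leq C \psi_j(u,v)
\]
for $1 \leq \ell \leq j$ and all permutations $\sigma$. The case $\ell = j$ gives $\psi_0 \leq C$. Together with iteration, this shows that the condition implies \ref{W2}. However, it also makes the open set $U$ compact, so that $X = \{0\}$. This is why we assume only \ref{W2}.
\end{remark}

\subsection{Compositions}

We call $g \in C^k_{loc}(U;\R^m)$ \emph{$w$-controlled} if
\[
w(|g(u)|) \, |d^\pi g(u;v)| \leq C \psi_j(u,v) \qquad \text{for all } j \leq k, \ \pi \in \mathscr{P}_j, \ (u,v) \in U \times X^j.
\]

\begin{lemma}\label{lem:comp}
On a weighted domain $(U,\Psi)$, the following holds.
\begin{enumerate}
\item\label{comp1} If $g$ is $w$-controlled, then $\Vert F \circ g \Vert_\Psi \leq C \Vert F \Vert_w$ for all $F \in C^k(\R^m;Y)$.
\item\label{comp2} If $\xi^\top g$ is $w$-controlled for every $\xi \in \Q^m$, then so is $g$.
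\item\label{comp3} For $F \in C^k_b(\R^m)$, the map $g \mapsto F \circ g$ sends $\B(U)^m$ continuously into $\B(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{comp1} is immediate from \eqref{eq:faa}.

For \ref{comp2}, the open sets $\{(z_0,\ldots,z_k): \min_l |\xi^\top z_l| > 1\}$, $\xi \in \Q^m$, cover the product of $k+1$ unit spheres. Hence there is a finite set of $\xi \in \Q^m$ in which, given any $z_0,\ldots,z_k \in \R^m$, we find one with $|\xi^\top z_l| \geq |z_l|$ for all $l$. Apply this to $g(u)$ and the factors of $d^\pi g(u;v)$.

For \ref{comp3}, multilinearity and \ref{W2} show that $g \mapsto d^\pi g/\psi_j$ is continuous into the space of bounded functions. So $d^\pi g = o(\psi_j)$, which holds on $C^k_b(U)^m$ by \ref{W3}, holds on $\B(U)^m$. Let $g_n \to g$. By \eqref{eq:faa}, $d^j(F \circ g_n - F \circ g)$ is the sum over $\pi \in \mathscr{P}_j$ of
\[
F^{(|\pi|)}(g_n)[d^\pi g_n - d^\pi g] + \big(F^{(|\pi|)}(g_n) - F^{(|\pi|)}(g)\big)[d^\pi g].
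\]
After division by $\psi_j$, the first term tends to zero uniformly, and the second is small outside a large $K_{j,R}$, uniformly in $n$. On $K_{j,R}$ the weight $\psi_0$ is bounded by \ref{W2}. There $g$ is bounded and $g_n \to g$ uniformly, so the second term tends to zero uniformly as well. Thus $\Vert F \circ g_n - F \circ g \Vert_\Psi \to 0$. Choosing $g_n \in C^k_b(U)^m$, for which $F \circ g_n \in C^k_b(U)$, we also obtain $F \circ g \in \B(U)$.
\end{proof}

\section{Weighted Nachbin theorem}
\label{sec:nachbin}

\subsection{A trigonometric criterion for density}

Let $(U,\Psi)$ be a weighted domain with BAP. Each set $T_\gamma(U) \subseteq U$ is open in the finite-dimensional space $T_\gamma(X)$, since $T_\gamma$ has a continuous linear right inverse on its range.

\begin{definition}
A set $V \subseteq C^k_{loc}(U)$ has the \emph{embedding property} if for every $\gamma$, with $T := T_\gamma$ and $D := T(U)$,
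\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} there are $a_1,\ldots,a_m \in V$ such that $\eta := (a_1,\ldots,a_m)|_D$ is an embedding, i.e., an immersion and a homeomorphism onto its image, and
\item\label{E2} for large $R$ there are $\chi_R \in C^k_c(D)$ and numbers $\varepsilon_R \to 0$ such that, whenever $\chi_R(Tu) \neq 1$, we have for all $v$ that
\[
\psi_j(u,v) > R \quad (0 \leq j \leq k), \qquad |d^j(\chi_R \circ T)(u;v)| \leq \varepsilon_R \psi_j(u,v) \quad (1 \leq j \leq k).
\]
\end{enumerate}
\end{definition}

This is the part of conditions (M4') and (A4') of \cite{ST} that we need. Those conditions provide $\eta$ and cutoffs $\chi_R = h_R \circ \eta$ with the above bounds for the weights $\psi_{\gamma,j}$ on $D \times T(X)^j$, defined as the infima of $\psi_j$ over the fibres of $T$. They imply \ref{E2} because $\psi_{\gamma,j}(Tu,Tv) \leq \psi_j(u,v)$.

\begin{lemma}\label{lem:fejer}
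Let $c > 0$. Every $F \in C^k_b(\R^m;Y)$ is a $\Vert \cdot \Vert_{w_c}$-limit of trigonometric polynomials with frequencies in $\Q^m$ and coefficients in $Y$.
\end{lemma}
\begin{proof}
Let $\beta \in C^\infty_c((-2,2)^m)$ equal $1$ on $[-1,1]^m$. For $N \in \N$, let $F_N$ be $2\pi N$-periodic in each variable and equal to $\beta(\cdot/N) F$ on $[-\pi N,\pi N]^m$. Then $F_N = F$ on $[-N,N]^m$, and the derivatives of $F_N$ up to order $k$ are bounded uniformly in $N$. Hence $\Vert F - F_N \Vert_{w_c} \leq C N^{-c}$. The Fej\'er means of a continuous periodic $Y$-valued function converge to it uniformly, and they commute with differentiation. So those of $F_N$ converge to $F_N$ in $\Vert \cdot \Vert_{w_c}$.
\end{proof}

\begin{proposition}\label{prop:trig}
Let $V \subseteq C^k_{loc}(U)$ be a $\Q$-vector space with the embedding property and without a common zero, let $\mathcal{H} \subseteq \B(U)$ be a vector subspace, and let $c > 0$. Assume for all $a \in V$ and $\gamma$ that $a \circ T_\gamma$ is $w_c$-controlled and that
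\begin{equation}\label{eq:trig}
\cos(a \circ T_\gamma) - 1 \in \overline{\mathcal{H}}, \qquad \sin(a \circ T_\gamma) \in \overline{\mathcal{H}}.
\end{equation}
Then $\mathcal{H} \otimes \mathcal{L}$ is dense in $\B(U;Y)$.
\end{proposition}
\begin{proof}
As $\Vert h(\cdot) y \Vert_\Psi = \Vert h \Vert_\Psi \Vert y \Vert$, it suffices to approximate a given $f \in C^k_b(U;Y)$ by elements of $\overline{\mathcal{H}} \otimes Y$.

\emph{Step 1: Finite rank reduction.} We have $d^j(f \circ T_\gamma)(u;v) = d^j f(T_\gamma u;T_\gamma v)$. This converges to $d^j f(u;v)$ uniformly on each compact set $K_{j,R}$, since $d^j f$ is continuous and $T_\gamma \to \id$ uniformly on compact sets. By BAP and \ref{W3}, both expressions are $o(\psi_j)$, uniformly in $\gamma$. Hence $\Vert f - f \circ T_\gamma \Vert_\Psi \to 0$. So we may fix $T = T_\gamma$, put $D := T(U)$, and approximate $f \circ T \in C^k_b(U;Y)$.

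\emph{Step 2: Cutoff.} Let $\beta \in C^\infty_c((0,2))$ equal $1$ near $1$, and put $g_R := \beta(\chi_R) f|_D \in C^k_c(D;Y)$. The error
\[
f \circ T - g_R \circ T = \big(1 - \beta(\chi_R \circ T)\big) \, f \circ T
\]
vanishes near every $u$ with $\chi_R(Tu) = 1$. At all other points \ref{E2} applies, and we expand the $j$-th derivative by the product and chain rules. One term is $(1 - \beta(\chi_R \circ T)) \, d^j(f \circ T)$. Its quotient by $\psi_j$ tends to zero uniformly as $R \to \infty$, because $\psi_j > R$ and $d^j(f \circ T) = o(\psi_j)$. Every other term is a uniformly bounded factor times derivatives of $\chi_R \circ T$ (at least one) and of $f \circ T$ (at most one), taken along the blocks of a partition. By \ref{E2} and \ref{W2}, it is at most $C \varepsilon_R \psi_j$ for large $R$. So it suffices to approximate $g \circ T$ for $g \in C^k_c(D;Y)$.

\emph{Step 3: Factorization.} The embedding $\eta$ of \ref{E1} has at most one zero. After appending one more element of $V$, it has none. By the inverse function theorem and the continuity of $\eta^{-1}$, each point of $\eta(D)$ has an open neighborhood $O \subseteq \R^m \setminus \{0\}$ with a $C^k$-map $r: O \to D$ such that $r(\eta(x)) = x$ whenever $\eta(x) \in O$. Cover the compact set $\eta(\supp g)$ by finitely many such sets $O_l$, with maps $r_l$, and choose $\beta_l \in C^\infty_c(O_l)$ whose sum is $1$ on $\eta(\supp g)$. Then
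\[
F := \sum_l \beta_l \cdot (g \circ r_l) \in C^k_c(\R^m;Y) \qquad \text{satisfies} \qquad F \circ \eta = g, \quad F(0) = 0.
\]

\emph{Step 4: Trigonometric approximation.} Take $P_n \to F$ as in Lemma~\ref{lem:fejer}. Since $F(0) = 0$, we may subtract $P_n(0)$ from $P_n$. Then $P_n$ is a finite sum of terms $(\cos(\xi^\top z) - 1) y$ and $\sin(\xi^\top z) y$ with $\xi \in \Q^m$ and $y \in Y$, so $P_n \circ \eta \circ T \in \overline{\mathcal{H}} \otimes Y$ by \eqref{eq:trig}. By Lemma~\ref{lem:comp}~\ref{comp2}, the map $\eta \circ T$ is $w_c$-controlled. Therefore Lemma~\ref{lem:comp}~\ref{comp1} gives
\[
\Vert g \circ T - P_n \circ \eta \circ T \Vert_\Psi \leq C \Vert F - P_n \Vert_{w_c} \longrightarrow 0. \qedhere
\]
\end{proof}

\subsection{Subalgebras of moderate growth}

From now on we write $e_t(s) := e^{\ii ts}$ for $s,t \in \R$.

\begin{lemma}\label{lem:pol}
Let $w(r) = e^{\lambda r}$ with $\lambda > 0$. Then $e_1 - 1$ is a $\Vert \cdot \Vert_w$-limit of polynomials without constant term.
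\end{lemma}
\begin{proof}
From $|s|^n/n! \leq \lambda^{-n} e^{\lambda|s|}$ we get $\Vert s^n e_t/n! \Vert_w \leq (1+\lambda+|t|)^k \lambda^{-n}$. Thus the series $e_{t+h} = \sum_n (\ii h)^n s^n e_t/n!$ converges in norm for $|h| < \lambda$. Let $\Lambda$ be a $\Vert \cdot \Vert_w$-continuous linear functional that annihilates $s,s^2,\ldots$. Then $t \mapsto \Lambda(e_t - 1)$ is real-analytic and vanishes near $0$, hence also at $t = 1$. The Hahn--Banach theorem gives the claim.
\end{proof}

\begin{theorem}[Nachbin on $\B(M;Y)$]\label{thm:nachbin}
Let $(M,\Psi)$ be a weighted manifold with BAP, and let $\G \subseteq \B(M)$ be a subalgebra such that, in every chart,
\begin{enumerate}
\item\label{N1} $\G$ contains a vector subspace $\widetilde{\G}$ with the embedding property and without a common zero, such that each $a \circ T_\gamma$ with $a \in \widetilde{\G}$ is $e^{\lambda r}$-controlled for some $\lambda = \lambda(a,\gamma) > 0$,
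\item\label{N2} $g \circ T_\gamma \in \overline{\G}$ for all $g \in \G$ and $\gamma$.
\end{enumerate}
Then $\G \otimes Y$ is dense in $\B(M;Y)$ in every chart.
\end{theorem}
\begin{proof}
For $a \in \widetilde{\G}$ and a real polynomial $P$ without constant term, \ref{N2} gives $P(a \circ T_\gamma) = P(a) \circ T_\gamma \in \overline{\G}$. Taking real and imaginary parts in Lemma~\ref{lem:pol} and using Lemma~\ref{lem:comp}~\ref{comp1}, we obtain \eqref{eq:trig} for $\mathcal{H} = \G$. Now apply Proposition~\ref{prop:trig} with $V = \widetilde{\G}$ and $c = 1$.
\end{proof}

\begin{remark}
Condition \ref{N1} follows from (M2), (M4'), and (M5') of \cite{ST}, and \ref{N2} is the second hypothesis of \cite[Theorem~3.12]{ST}. For the vector-valued version \cite[Corollary~3.13]{ST}, recall that a polynomial algebra $\G$ is one for which $\G' := \{\ell \circ g: \ell \in Y^*, \, g \in \G\}$ is a subalgebra with $\G' \otimes Y \subseteq \G$, and apply Theorem~\ref{thm:nachbin} to $\G'$. The finite-dimensional versions are the case $T_\gamma = \id$.
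\end{remark}

\section{Weighted universal approximation by functional input neural networks}
\label{sec:uat}

\subsection{Exponentials as limits of translates}

For $c > 0$, let $\mathscr{B}^k_c(\R)$ be the closure of $C^k_b(\R)$ with respect to $\Vert \cdot \Vert_{w_c}$. Its elements satisfy $\rho^{(j)}(s) = o(|s|^c)$ as $|s| \to \infty$, for all $j \leq k$. Following \cite{ST}, we call $\rho \in \mathscr{B}^k_c(\R)$ \emph{non-polynomial} if the support of the distribution $\widehat{\rho}$ contains a non-zero point, and \emph{strongly non-polynomial} if it contains a neighborhood of $0$.

\begin{lemma}\label{lem:beurling}
Let $\rho \in \mathscr{B}^k_c(\R)$ and $\xi \in \supp \widehat{\rho}$. Then $e_\xi$ lies in the $\Vert \cdot \Vert_{w_c}$-closed complex span $E$ of the translates of $\rho$.
\end{lemma}
\begin{proof}
The map $b \mapsto \rho(\cdot - b)$ is continuous into the Banach space $E$, with norm at most $C(1+|b|)^c$. Hence $\rho * \phi \in E$ for every Schwartz function $\phi$. Given $0 < \delta \leq 1$, choose $\phi$ with $\supp \widehat{\phi} \subseteq (\xi-\delta,\xi+\delta)$ and $g := \rho * \phi \neq 0$. The function $|g(s)|(1+\delta|s|)^{-c}$ vanishes at infinity, so it attains its maximum at some point $b$. Put $G(s) := e^{-\ii\xi s} g(s+b)/g(b)$. Then
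\[
e_\xi G \in E, \qquad G(0) = 1, \qquad |G(s)| \leq (1+\delta|s|)^c, \qquad \supp \widehat{G} \subseteq (-\delta,\delta).
\]
Fix a Schwartz function $\kappa$ with $\widehat{\kappa} = 1$ on $[-1,1]$. Differentiating $G = G * \delta\kappa(\delta\,\cdot)$ gives Bernstein's inequality
\[
|G^{(j)}(s)| = \delta^j \left| \int_\R G(s - t/\delta) \kappa^{(j)}(t) dt \right| \leq C \delta^j (1+\delta|s|)^c, \qquad j \leq k,
\]
with $C$ independent of $\delta$. In particular, $|G(s) - 1| \leq C\delta|s|$ if $\delta|s| \leq 1$, and $|G(s) - 1| \leq C(\delta|s|)^c$ otherwise. Consequently,
\[
\Vert e_\xi G - e_\xi \Vert_{w_c} \leq (1+|\xi|)^k \Vert G - 1 \Vert_{w_c} \leq C \delta^{\min(1,c)},
\]
and we let $\delta \to 0$.
\end{proof}

\subsection{Weighted UAT over infinite-dimensional manifolds}

Given a non-empty set $\A$ of hidden layer maps, let $\NN$ be the span of the neurons $\rho(a(\cdot)+b)$ with $a \in \A$ and $b \in \R$. The FNNs with readouts in $\mathcal{L}$ are the elements of $\NN \otimes \mathcal{L}$.

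\begin{theorem}[Universal approximation on $\B(M;Y)$]\label{thm:uat}
Let $(M,\Psi)$ be a weighted manifold with BAP, let $\rho \in \mathscr{B}^k_c(\R)$ be strongly non-polynomial, and let $\A \subseteq \B(M)$ be closed under addition. Assume in every chart that
\begin{enumerate}
\item\label{U1} $\A$ has the embedding property and its elements are $w_c$-controlled,
\item\label{U2} $\rho(a \circ T_\gamma + b)$ lies in the closure of $\NN$ for all $a \in \A$, $b \in \R$, and $\gamma$,
\item\label{U3} any difference of two elements of $\A$ has the form $ta + b$ with $a \in \A$ and $t,b \in \R$,
\item\label{U4} $a \circ T_\gamma$ is $w_c$-controlled for all $a \in \A$ and $\gamma$.
\end{enumerate}
Then $\NN \otimes \mathcal{L}$ is contained in $\B(M;Y)$ and is dense in every chart. If $\A$ is a vector space, it is enough that $\rho$ be non-polynomial.
\end{theorem}
\begin{proof}
Fix a chart. Each translate of $\rho$ is a $\Vert \cdot \Vert_{w_c}$-limit of functions in $C^k_b(\R)$. Hence $\mathcal{H} := \NN \subseteq \B(U)$ by Lemma~\ref{lem:comp}~\ref{comp1} and~\ref{comp3}.

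Let $V$ be the $\Q$-span of $\A \cup \{1\}$. Up to an additive constant, any $h \in V$ equals $(a' - a'')/N$ with $a',a'' \in \A$ and $N \in \N$. So $h = ta + b$ by \ref{U3}, and $h \circ T_\gamma$ is $w_c$-controlled by \ref{U4}. We can assume that $t \in \supp \widehat{\rho}$, by replacing $(t,a)$ with $(t/n,na)$ for a large $n \in \N$. If $\A$ is a vector space, we use instead $(\xi,ta/\xi)$ for some $\xi \in \supp \widehat{\rho} \setminus \{0\}$.

By Lemmas~\ref{lem:beurling} and~\ref{lem:comp}~\ref{comp1}, the function $e^{\ii h \circ T_\gamma} = e^{\ii b} e_t(a \circ T_\gamma)$ is a $\Vert \cdot \Vert_\Psi$-limit of complex linear combinations of the functions $\rho(a \circ T_\gamma + b')$, $b' \in \R$. By \ref{U2}, its real and imaginary parts lie in $\overline{\mathcal{H}}$. The case $h = 0$ gives $1 \in \overline{\mathcal{H}}$. Thus \eqref{eq:trig} holds, and Proposition~\ref{prop:trig} completes the proof.
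\end{proof}

\subsection{Comparison with the original statements}

Conditions \ref{U1} and \ref{U2} of Theorem~\ref{thm:uat} are among the hypotheses of \cite[Theorem~4.13]{ST}. The other two are used in \cite{ST} without being listed. Differences of hidden layer maps enter through the product formulas for sine and cosine in the proof of \cite[Theorem~4.11]{ST}, and \ref{U4} enters when that theorem is applied on $T_\gamma(U)$. Both conditions are evident for the linear families of \cite[Lemmas~4.6 and~4.7]{ST}.

\begin{remark}\label{rem:literal}
The theorems of \cite{ST} also hold exactly as printed. Under the printed axiom every chart domain is a point (Remark~\ref{rem:axiom}), so \ref{U3} and \ref{U4} are trivial, and $\B(M;Y) = Y^M$ with the product topology. It remains to interpolate scalar data on a finite set $S \subseteq M$, where $\G$ and $\A$ separate points by assumption. A point separating algebra without a common zero restricts onto $\R^S$. Moreover, a suitable sum $a$ of elements of $\A$ is injective on $S$. The functions $e^{\ii\xi a}$ with $\xi$ near $0$ then span $\mathbb{C}^S$, so $\NN$ restricts onto $\R^S$ by Lemma~\ref{lem:beurling}.
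\end{remark}

In the next two examples, $\langle x \rangle := 1+|x|$ and $T_\gamma = \id$. The dilates of a fixed bump function serve as cutoffs, both for \ref{E2} and for (M4) and (A4) of \cite{ST}.

\begin{example}[Sums of hidden layer maps do not suffice]\label{ex:cone}
On $U = \R^2$, take $\psi_j(u,v) = \langle u \rangle^{\max(j,1)} \prod_{l=1}^j \langle v_l \rangle^2$, $\rho = \tanh$, $c = 1$, and the additive family $\A = \{u \mapsto n^\top u: n \in \N_0^2\}$ of \cite[Example~4.3]{ST}. All hypotheses of Theorem~\ref{thm:uat} except \ref{U3} hold. Let $\kappa \neq 0$ be a real Schwartz function with $\supp \widehat{\kappa} \subseteq \{\xi_1 \xi_2 < 0\}$. The image of the measure $\kappa(u) du$ under $u \mapsto n^\top u$ has Fourier transform $t \mapsto \widehat{\kappa}(tn) = 0$. So the continuous functional $f \mapsto \int f\kappa$ annihilates $\NN$, but it does not annihilate $\kappa \in C^k_b(\R^2)$.
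\end{example}

\begin{example}[Two charts at once]\label{ex:charts}
Let $k = 2$ and $M = \R$, with the charts $\id$ and $\phi(x) = \int_0^x (2 + \sin(s^9)) ds$. A $2$-jet with coordinates $(x,v_1,v_2)$ in the first chart has $\tilde{v}_1 = \phi'(x) v_1$ and $\tilde{v}_2 = \phi'(x) v_2 + \phi''(x) v_1^2$ in the second. As $1 \leq \phi' \leq 3$, the weights
\[
\psi_0 = \langle x \rangle, \qquad \psi_1 = \langle x \rangle \langle v_1 \rangle^2, \qquad \psi_2 = \langle x \rangle^2 \langle v_1 \rangle^2 \big( \langle v_2 \rangle^2 + \langle \tilde{v}_2 \rangle^2 \big)
\]
satisfy \ref{W1}--\ref{W3} in both charts. Let $\G = \A$ be the real Schwartz space. Its elements are in $C^2_b$ in both charts, and $x \mapsto (e^{-x^2},xe^{-x^2})$ is an embedding. So Theorems~\ref{thm:nachbin} and~\ref{thm:uat} apply, say with $\rho = \tanh$.

Suppose that $f = g \circ \phi$ has norm at most $1$ in both charts. Put $t := \langle \phi''(x) \rangle^{-1/2}$ and $(v_1,v_2) := (t,2)$. Then $\tilde{v}_1 \geq t$ and $1 \leq \tilde{v}_2 \leq 7$, whence $|f''(x)| + |g''(\phi(x))| \leq C \langle x \rangle^2/t$. Using $f'\phi''/\phi' = f'' - (g'' \circ \phi)(\phi')^2$ and $|f'(x)| \leq 4\langle x \rangle$, we obtain $|f'(x)| \leq C \langle x \rangle^2 t$. For $|x| \geq 1$, this is at most $C x^{-2} |\cos(x^9)|^{-1/2}$, which is integrable by the substitution $s = x^9$.

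Therefore $f \mapsto f(+\infty) - f(-\infty)$ is continuous for the topology generated by both charts. It vanishes on $\G$ and on $\NN$. It does not vanish on a smooth function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, although this function is in $C^2_b$ in both charts. So neither $\G$ nor $\NN$ is dense for that topology.
\end{example}

\appendix

\section{Removing the growth condition on \texorpdfstring{$a \circ T_\gamma$}{the finite rank compositions}}
\label{app}

\begin{proposition}
Theorem~\ref{thm:uat} holds without \ref{U4} if $\A$ is a vector space or $\rho$ is monotone.
\end{proposition}
\begin{proof}
Let $W$ be the closure of $\NN$ in $\B(U)$. The proof of Theorem~\ref{thm:uat}, with $\id$ in place of $T_\gamma$, gives $\cos h, \sin h \in W$ for all $h \in V$. By Lemmas~\ref{lem:comp} and~\ref{lem:fejer}, the functions $F(a_1,\ldots,a_m)$ with $m \in \N$, $F \in C^k_b(\R^m)$, and $a_l \in \A$ form a dense subspace of $W$. This subspace is stable under composition with $C^k_b$-functions of several variables. By Lemma~\ref{lem:comp}~\ref{comp3}, so is $W$.

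Fix $T = T_\gamma$ and $\tilde{a} = a \circ T$ with $a \in \A$. We claim that $\theta(\tilde{a}) \in W$ for every $\theta \in C^k_c(\R)$. By a partition of unity, we can assume that $\theta$ is supported in a small neighborhood of a given point $s_0$. If $\rho$ is monotone, choose $b$ with $\rho'(s_0+b) \neq 0$. Then $\theta = G(\rho(\cdot+b))$ for some $G \in C^k_c(\R)$, and the claim follows from \ref{U2}.

If $\A$ is a vector space, then $\Theta(t,b) := \rho(t\tilde{a}+b) \in W$ for all $(t,b) \in \R^2$. Identify $f \in W$ with the bounded functions $(d^j f/\psi_j)_{j \leq k}$. Setting these to zero outside $K_{j,R}$ turns $\Theta$ into a map that is continuous for the supremum norm. As $R \to \infty$, these maps converge to $\Theta$ at each $(t,b)$. So $\Theta$ is strongly measurable and $\Vert \Theta \Vert_\Psi$ is lower semicontinuous. By Baire's theorem, $\Theta$ is bounded on some open disc on which $\rho'(ts_0+b) \neq 0$. Take a non-zero test function $\Phi \geq 0$ on this disc, and put
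\[
p(s) := \int \rho(ts+b) \, \partial_b \Phi(t,b) \, dt\,db, \qquad q(s) := \int \rho(ts+b) \, \partial_t \Phi(t,b) \, dt\,db.
\]
Then $p(\tilde{a})$ and $q(\tilde{a})$ lie in $W$, being the Bochner integrals of $\Theta \, \partial_b\Phi$ and $\Theta \, \partial_t\Phi$. Integration by parts gives $q(s) = s p(s)$ and $p(s_0) \neq 0$. Hence $\theta = G(p,q)$ for $G(x,y) := \beta(x) \theta(y/x)$, where $\beta \in C^\infty_c(\R \setminus \{0\})$ equals $1$ on $p(\supp \theta)$. Since $G \in C^k_c(\R^2)$, the claim follows.

Now let $g \in C^k_c(D)$ with $D := T(U)$. As in Step~3 of the proof of Proposition~\ref{prop:trig}, write $g = F \circ \eta$, where $F \in C^k_c(\R^m)$ and the components of $\eta$ come from $\A$; here $F(0) = 0$ is not needed. Choose $\theta_1,\theta_2 \in C^k_c(\R)$ with $\theta_1 = 1$ on a large interval and $\theta_2 = \id$ on $\supp \theta_1$. Then $F(z) = F(\theta_2(z_1),\ldots,\theta_2(z_m)) \prod_l \theta_1(z_l)$, so the claim gives $g \circ T \in W$.

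Finally, let $g \in C^k_c(D;Y)$, let $\zeta \in C^\infty_c(D)$ equal $1$ on $\supp g$, and take $P_n \to g$ from Lemma~\ref{lem:fejer} on $T(X)$. Then $\zeta P_n \to g$ uniformly with all derivatives up to order $k$. By \ref{W3}, the maps $(\zeta P_n) \circ T \in W \otimes Y$ converge to $g \circ T$. Steps~1 and~2 of the proof of Proposition~\ref{prop:trig}, which do not use \ref{U4}, finish the argument.
\end{proof}

\end{document}
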